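\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\tpoint}[1]{\vspace{2mm}\par\noindent\refstepcounter{equation}{\theequation.} {\bf #1. ---} }
\newcommand{\epoint}[1]{\vspace{2mm}\par\noindent\refstepcounter{equation}{\theequation.} {\em #1.} }
\newcommand{\bpoint}[1]{\vspace{2mm}\par\noindent\refstepcounter{equation}{\theequation.} {\bf #1.} }
\newcommand{\bpf}{\vspace{2mm}\par\noindent{\em Proof. }}
\newcommand{\epf}{\qed\vspace{6pt}}

\newcommand{\cm}{\mathscr{M}}
\newcommand{\cmbar}{\overline{\cm}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\oh}{\mathscr{O}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
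\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The Chow ring of $\cm_6$ by counting parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Penev and Vakil that the
rational Chow ring of $\cm_6$ is tautological, and hence injects into
cohomology. A single criterion handles hyperelliptic curves, plane
quintics, trigonal curves and tetragonal curves. To apply it, one
checks that a suitably framed curve is determined by its equations,
and that the number of coefficients is the one predicted by
Brill--Noether theory. The main geometric input is the classical
theorem of Noether, Enriques and Petri.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mumford \cite{mumford} introduced the Chow ring $A^*(\cm_g)$ of the
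moduli space of smooth curves, and the classes $\ka_i$ and $\la_i$
which generate its tautological subring $R^*(\cm_g)$. (Our Chow groups
and cohomology groups always have rational coefficients.) The two
rings were shown to agree by Mumford in genus $2$, by Faber \cite{F34}
in genus $3$ and $4$, and by Izadi \cite{izadi} in genus $5$. Faber
\cite{Fconj} computed $R^*(\cm_6)$, and Penev and Vakil \cite{PV} then
obtained the following result, which we reprove here.

\tpoint{Main Theorem}\label{t:main}
{\em Every Chow class on $\cm_6$ is tautological, so
\begin{equation}\label{eq:ring}
A^*(\cm_6)=\Q[\ka_1,\ka_2]/(127\ka_1^3-2304\ka_1\ka_2,\ 113\ka_1^4-36864\ka_2^2).
\end{equation}
Consequently the algebraic part of $H^*(\cm_6,\Q)$ is tautological,
and the cycle map $A^*(\cm_6)\to H^{2*}(\cm_6,\Q)$ is injective.}
\vspace{2mm}

The proof in \cite{PV} presents a large open subset of $\cm_6$ as a
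quotient stack, using a family version of Mukai's embedding in
$G(2,5)$. It also uses the Picard group of $\cm_6$, the Maroni
stratification of the trigonal locus, and the class of the Maroni
divisor.

The closest work to ours is a simpler proof by Canning and Larson
\cite[\S 4]{CL}, found in the course of their work on genus $7$, $8$
and $9$. They replace Mukai's construction by the Hurwitz space of
degree $4$ covers of $\proj^1$. Their argument rests on the
Casnati--Ekedahl structure theorem \cite{CE}, on generators for the
Chow ring of an open part of the Hurwitz space \cite{CLtaut}, on a
pushforward theorem proved by computing in its tautological ring
\cite{CLhur}, on the theory of splitting loci, and on Patel and
Vakil's theorem on the trigonal locus \cite{PatelVakil}. We keep their
idea of using pencils of degree $4$, but need none of these results.
Like both earlier proofs, ours takes the structure of $R^*(\cm_6)$
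from Faber.

\bpoint{Ingredients}

{\em (i)} We work with the space $Y$ of pairs $(C,D)$, where $D$ is a
divisor moving in a $g^r_d$. As in \cite{Fconj}, this is a degeneracy
locus. When it has the expected dimension, the Chern classes of its
natural vector bundles push forward to tautological classes for formal
reasons, by the method of Kempf--Laksov and Harris--Tu \cite{KL,HT}.

{\em (ii)} As in \cite{PV}, a theorem of Vistoli reduces us to showing
that a bundle of frames over $Y$ has trivial Chow groups. Writing down
the equations of a framed curve maps this bundle injectively (up to a
scaling) to a smooth variety whose Chow groups are visibly trivial.
For pencils of degree $3$ and $4$, the equations come from two vector
bundles on $\proj^1$ familiar from \cite{schreyer,CE}, the first of
which we encode by a matrix of linear forms, as in \cite{BV}. The
little we need about these bundles is proved in Lemma~\ref{l:F}.

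{\em (iii)} The new point is that nothing more has to be checked. The
dimension of a degeneracy locus is bounded below, and in each case the
resulting bound is exactly the dimension of the space of equations. By
Zariski's Main Theorem (used in \cite{PV} for Mukai's model), our
injection is then an open embedding. Thus we never construct a curve
from equations, compare automorphism groups, or compute a Chern class.

\epoint{Example}
A bi-elliptic curve of genus $6$ has infinitely many $g^1_4$'s, and
such curves are a delicate point in the approach through Mukai's work
(see the introductions of \cite{PV} and \cite{CL}). Here they are not
a separate case, because the map from $Y$ to the moduli space need
only be proper. For instance, the class of the bi-elliptic locus, which
has codimension $5$, vanishes by \eqref{eq:ring}, although that locus
never appears in the proof.

\bpoint{Structure of paper}
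Standard facts are recalled in \S\ref{s:background}. In
\S\ref{s:strat} we cut $\cm_6$ into four pieces and prove the
criterion. We apply it to the first two pieces in \S\ref{s:easy}, and
to the other two in \S\ref{s:pencils}. The proof of
Theorem~\ref{t:main} is completed in \S\ref{s:end}.

\section{Background}\label{s:background}

Our spaces are separated Deligne--Mumford stacks of finite type over
$\C$, and ``point'' means $\C$-point. We write $\proj V$ for the space
of one-dimensional quotients of $V$. A vector bundle on a moduli space
and its fiber are denoted by the same letter. Thus $\E$ is the Hodge
bundle, and also $H^0(C,K)$. A class on an open substack of $\cm_6$ is
{\em tautological} if it is restricted from $R^*(\cm_6)$.

\bpoint{Chow groups}\label{s:chow}
We use the intersection theory of \cite{fulton,Vstacks,kresch}.
Following \cite{PV}, an integral space is {\em Chow-free} if its Chow
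groups are spanned by its fundamental class.

(i) For $Z\subset X$ closed, the sequence
$A_*Z\to A_*X\to A_*(X\setminus Z)\to0$ is exact, and pullback to a
vector bundle is an isomorphism. So Chow-freeness passes to nonempty
open subsets and to vector bundles, and the complement of a
hypersurface in $\proj^n$ is Chow-free.

(ii) Pushforward by a proper surjection is surjective. A stack has the
same Chow groups as its coarse space \cite[Prop.~6.1]{Vstacks}.

(iii) (Vistoli \cite[Thm.~2]{Vquot}.) Let $V_1,\dots,V_l$ be vector
bundles on $Y$, and let $P\to Y$ be their {\em frame bundle},
parametrizing a basis of each $V_j$. If $P$ is Chow-free, then every
class on $Y$ is a polynomial in the $c_i(V_j)$, capped with $[Y]$.

To see this, choose the basis vectors one at a time. If $V$ has rank
$n$, the choices for its $(i+1)$st vector form the complement in $V$ of
a trivial subbundle of rank $i$. By (i), this step divides the Chow
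groups by the image of $c_{n-i}(V/\oh^i)=c_{n-i}(V)$. Thus
$A_*P=A_*Y/\sum_{i>0,\,j}c_i(V_j)\cap A_*Y$, and we conclude by
induction on codimension.

\bpoint{Tautological classes}\label{s:taut}
Let $\cC^d$ be the $d$th fiber power of the universal curve over
$\cm_6$. Its tautological ring is generated by $R^*(\cm_6)$, the
diagonals, and the relative canonical classes of the factors. These
rings are preserved by pushforward along the maps forgetting a factor
\cite[``Formularium'']{Fconj}.

Let $\cC^{(d)}$ be the relative symmetric power, parametrizing pairs
$(C,D)$ with $D$ an effective divisor of degree $d$. It is smooth and
proper over $\cm_6$. Call a class on it {\em tautological} if its
pullback to $\cC^d$ is. As $\cC^d\to\cC^{(d)}$ is finite, flat and
surjective, such classes push forward into $R^*(\cm_6)$. If $\pi$ is
the universal curve over $\cC^{(d)}$, then Grothendieck--Riemann--Roch
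for $\cC^{d+1}\to\cC^d$ shows that, for all integers $m$ and $j$,
\begin{equation}\label{eq:grr}
R\pi_*\bigl(\omega_\pi^{\otimes m}(-jD)\bigr)\ \text{ has tautological Chern classes.}
\end{equation}

\bpoint{Curves of genus $6$}\label{s:curves}

(i) Every curve of genus $6$ has a $g^1_4$, possibly with base points
\cite[Ch.~V, Thm.~1.1]{acgh}.

(ii) (Noether--Enriques--Petri; see \cite{saint-donat}.) If $C$ is not
hyperelliptic, then $\Sym^mH^0(K)\to H^0(mK)$ is surjective for all
$m\geq 0$, and the ideal of the canonical curve is generated by
quadrics and cubics. Quadrics suffice unless $C$ is trigonal or a
smooth plane quintic.

\section{Stratification of $\cm_6$, and a counting criterion}\label{s:strat}

\bpoint{The four steps}\label{s:steps}
Starting with $\cm_6$, we successively remove the closed locus of
curves with a $g^r_d$, for
\[
(r,d)=(1,2),\quad(2,5),\quad(1,3),\quad(1,4).
\]
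By \S\ref{s:curves}(i), nothing is left at the end. Fix one of these
steps. Let $M\subset\cm_6$ be the open substack remaining before it,
and let $Z\subset M$ be the locus of curves with a $g^r_d$.

\tpoint{Theorem}\label{t:steps}
{\em At each of the four steps, the image of $A_*Z\to A_*M$ consists
of tautological classes.}
\vspace{2mm}

The proof runs to the end of \S\ref{s:pencils}. We may assume that $Z$
is nonempty. No curve in $M$ has a $g^r_{d-1}$. (At the second step,
this is because a curve with a $g^2_4$ is hyperelliptic, by Clifford's
theorem.) Hence every $g^r_d$ on a curve in $M$ is complete and
base-point-free.

\bpoint{The space of divisors}\label{s:Y}
Put $k=6-d+r$. Let $X$ be the Grassmann bundle of $k$-dimensional
subspaces $W\subset\E$ over $\cC^{(d)}|_M$. It is smooth and proper
over $M$. Call a class on $X$ {\em tautological} if it is a polynomial
in the $c_i(W)$ and tautological classes from $\cC^{(d)}$. Pushforward
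along the Grassmann bundle takes polynomials in the $c_i(W)$ to
polynomials in the $c_i(\E)$, so tautological classes on $X$ push
forward to tautological classes on $M$.

Let $J$ be the rank $d$ bundle with fibers $H^0(K|_D)$. Its Chern
classes are tautological by \eqref{eq:grr}. Let $Y\subset X$ be the
zero locus of the evaluation map $W\to J$, with its reduced structure.
Every component of $Y$ has dimension at least
\begin{equation}\label{eq:e}
e:=\dim X-kd=15+d+k(6-k)-kd=15+d-kr.
\end{equation}
By Riemann--Roch and \S\ref{s:steps}, the points of $Y$ are the pairs
$(C,D)$ with $h^0(D)=r+1$, and at such a point $W=H^0(K-D)$. In
particular, $Y\to M$ is proper with image $Z$.

Call a vector bundle on $Y$ {\em tautological} if its Chern classes are
restrictions of tautological classes on $X$. As $Y$ is reduced, the
spaces $U:=H^0(\oh_C(D))$ form a vector bundle, by Grauert's theorem.
It is tautological, because the cohomology sequence of
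$0\to K(-D)\to K\to K|_D\to0$ reads
\[
0\to W\to\E\to J\to U^\vee\to\oh_Y\to0.
\]

Now suppose that $P\to Y$ is the frame bundle of some tautological
bundles, of ranks $n_1,\dots,n_l$. Let $G=\prod GL(n_j)$, and let
$\Gamma\subset G$ be a central subgroup, either trivial or isomorphic
to $\G_m$.

\tpoint{Proposition (the criterion)}\label{p:crit}
{\em Suppose there is a $\Gamma$-invariant morphism $\phi:P\to B$ to a
smooth Chow-free variety such that
\begin{enumerate}
\item[(a)] a point of $P$ is determined by its image, up to isomorphism
and the action of $\Gamma$, and
\item[(b)] $\dim B=e+\dim G-\dim\Gamma$.
\end{enumerate}
Then the image of $A_*Z\to A_*M$ consists of tautological classes.}

\bpf
The quotient $P/\Gamma$ is a $G/\Gamma$-torsor over $Y$. Its coarse
space $Q$ is therefore reduced and separated, and by \eqref{eq:e} and
(b) every component of $Q$ has dimension at least $\dim B$. By (a),
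$Q\to B$ is injective on points. In particular it is quasi-finite, so
$Q$ is a scheme. Each component of $Q$ must have dimension exactly
$\dim B$ and dominate $B$, so by injectivity there is only one. As we
are in characteristic $0$, the map $Q\to B$ is birational. By
Zariski's Main Theorem it is an open embedding.

It follows that $Y$ is irreducible of dimension $e$. It also follows,
by \S\ref{s:chow}(i) and (ii), that $Q$, $P/\Gamma$ and $P$ are
Chow-free. (A $\G_m$-torsor is an open subset of a line bundle.) By
\S\ref{s:chow}(iii), every class on $Y$ is $\tau\cap[Y]$ for some
tautological class $\tau$ on $X$. Since $Y$ is irreducible of the
expected dimension, $c_{kd}(W^\vee\otimes J)$ is a positive multiple of
$[Y]$ in $A_*X$ \cite[Prop.~14.1]{fulton}. So every class on $Y$ pushes
forward to a tautological class on $X$, and hence on $M$. Finally,
$A_*Y\to A_*Z$ is surjective by \S\ref{s:chow}(ii).
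\epf

\section{Hyperelliptic curves and plane quintics}\label{s:easy}

For the first two steps, let $P$ be the frame bundle of $U$, and let
$\Gamma$ be trivial. A basis $s_0,\dots,s_r$ of $U$ consists of
rational functions on $C$. It gives a morphism $f:C\to\proj^r$, and a
vector $u\in\C^{r+1}$ defined by $1=\sum u_is_i$. The pair $(f,u)$
determines the point of $P$: if $\ell=\sum u_ix_i$, then $D$ is the
pullback of the hyperplane $\ell=0$, and $s_i=f^*(x_i/\ell)$. Below,
$\Delta$ denotes the discriminant hypersurface.

\epoint{The case $(r,d)=(1,2)$}
Here $e=12$. The double cover $f$ is determined up to isomorphism by
its branch divisor, which consists of $14$ distinct points. Recording
$u$ and this divisor gives a morphism to
$B=\C^2\times(\proj^{14}\setminus\Delta)$. As $\dim B=16=12+2^2$,
Proposition~\ref{p:crit} applies.

\epoint{The case $(r,d)=(2,5)$}
Here $e=14$. Since $5$ is prime and $f(C)$ is not a line, $f$ is
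birational onto a quintic. This quintic has arithmetic genus $6$, so it
is smooth and $f$ is an embedding. Recording $u$ and the quintic gives
a morphism to $B=\C^3\times(\proj^{20}\setminus\Delta)$. As
$\dim B=23=14+3^2$, Proposition~\ref{p:crit} applies.

\section{Trigonal and tetragonal curves}\label{s:pencils}

We treat the last two steps together. Thus $r=1$, and we define
integers $m$ and $a$ by the following table.
\[
\begin{array}{c|cccc}
d&k&e&m&a\\ \hline
3&4&14&3&2\\
4&3&16&2&1
\end{array}
\]
Let $(C,D)$ be a point of $Y$, and let $I\subset\Sym^m\E$ be the space
of degree $m$ forms vanishing on the canonical curve
$C\subset\proj\E$. By \S\ref{s:curves}(ii) and the definition of $M$,
the common zero locus of $I$ is $C$.

\bpoint{The equations of the curve}
Let $f:C\to\proj U\cong\proj^1$ be the map given by $|D|$, with fibers
$D_t$. Let $\cS\cong\oh(-1)$ be the kernel of $U\otimes\oh\to\oh(1)$.
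Its fiber at $t$ is spanned by a section of $\oh_C(D)$ with zero
divisor $D_t$. The multiplication map $\mu:U\otimes W\to\E$ carries
$\cS_t\otimes W$ isomorphically onto $H^0(K-D_t)$, so it defines an
exact sequence of vector bundles on $\proj U$,
\begin{equation}\label{eq:E}
0\to\cS\otimes W\to\E\otimes\oh\to\cE\to0.
\end{equation}
Here $\cE$ has rank $d-1$ and degree $k$, and
$\proj\cE_t\subset\proj\E$ is the span of $D_t$.

The evaluation map $\E\otimes\oh_C\to K$ factors through $f^*\cE$,
giving a map $\Sym^m\cE\to f_*(K^{\otimes m})$. This is surjective on
each fiber, because both maps in
\[
\Sym^m\E\to H^0(mK)\to H^0(mK|_{D_t})
\]
are surjective, by \S\ref{s:curves}(ii) and the vanishing of
$H^1(mK-D_t)$. We obtain a second exact sequence of vector bundles,
\begin{equation}\label{eq:F}
0\to\cF\to\Sym^m\cE\to f_*(K^{\otimes m})\to0.
\end{equation}
Taking sections, we see that
\begin{equation}\label{eq:I}
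I\text{ is the preimage of }H^0(\cF)\text{ under }\Sym^m\E\to H^0(\Sym^m\cE).
\end{equation}

\tpoint{Lemma}\label{l:F}
{\em If $d=3$, then $\cF\cong\oh(2)$. If $d=4$, then
$\cF\cong\oh(1)\oplus\oh$.}

\bpf
For $d=3$ and $4$ respectively, $\Sym^m\cE$ has rank $4$ and $6$, and
Euler characteristic $28$ and $18$, while $\chi(mK)$ is $25$ and $15$.
So $\cF$ has rank $d-2$ and $\chi(\cF)=3$, and it suffices to show that
$\cF$ is globally generated. The image of $I$ in
$\cF_t\subset\Sym^m\cE_t$ is a space of forms on
$\proj\cE_t\cong\proj^{d-2}$ whose common zero locus is the finite set
$C\cap\proj\cE_t$. This space must have dimension at least $d-2$, so it
is all of $\cF_t$.
\epf

For $0\leq j\leq a$, we have $H^1(\cF(-j))=0$ by the lemma, and
$H^1(mK-jD)=0$ for degree reasons. Hence
\begin{equation}\label{eq:H1}
H^1\bigl((\Sym^m\cE)(-j)\bigr)=0\qquad(0\leq j\leq a).
\end{equation}
The lemma also provides one-dimensional vector spaces
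\[
N:=H^0(\cF(-a))\qquad\text{and, if $d=4$,}\qquad N':=H^0(\cF)/(U\cdot N).
\]

\tpoint{Lemma}\label{l:N}
{\em The spaces $N$ and $N'$ form tautological line bundles on $Y$.}

\bpf
The sequences \eqref{eq:E} and \eqref{eq:F} exist on the
$\proj^1$-bundle $\proj U\to Y$. For $0\leq j\leq a$, the vanishings
above and cohomology and base change give an exact sequence of vector
bundles on $Y$,
\[
0\to H^0(\cF(-j))\to H^0\bigl((\Sym^m\cE)(-j)\bigr)\to H^0(mK-jD)\to0.
\]
The last term is tautological by \eqref{eq:grr}. By \eqref{eq:E}, we
have in K-theory
\[
[\Sym^m\cE]=\sum_{i=0}^m(-1)^i\,[\cS^{\otimes i}\otimes\wedge^iW\otimes\Sym^{m-i}\E].
\]
Twisting and pushing forward to $Y$ expresses the middle term through
tensor operations on $U$, $W$ and $\E$, so it too is tautological.
Hence so is the first term. Taking $j=a$ gives the claim for $N$. If
$d=4$, then $U\otimes N\to H^0(\cF)$ is injective on every fiber, and
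taking $j=0$ gives the claim for its cokernel $N'$.
\epf

We will apply Proposition~\ref{p:crit} to the frame bundle $P$ of $U$,
$W$, $\E$, $N$ and (if $d=4$) $N'$. Let $z\in\Gamma=\G_m$ fix the basis
of $U$, multiply the bases of $W$ and $\E$ by $z$, and multiply those
of $N$ and $N'$ by $z^m$.

\bpoint{The space of equations}
Any $\mu\in\Hom(\C^2\otimes\C^k,\C^6)$ defines a map
$\cS\otimes\C^k\to\C^6\otimes\oh$ on $\proj^1$, with cokernel
$\cE_\mu$, say. Consider the open set of those $\mu$ for which this map
is injective on every fiber and $H^1((\Sym^m\cE_\mu)(-a))=0$. For such
$\mu$ we also have $H^1(\Sym^m\cE_\mu)=0$. Let $B$ parametrize the
following data:
\begin{itemize}
\item a vector $u\in\C^2$, and a point $\mu$ of this open set;
\item a nonzero vector $q\in H^0((\Sym^m\cE_\mu)(-a))$, a space of
dimension $28-2\cdot4=20$ if $d=3$, and $18-6=12$ if $d=4$;
\item if $d=4$, a vector $q'\in H^0(\Sym^2\cE_\mu)/(\C^2\cdot q)$, a
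space of dimension $18-2=16$. (Here $\C^2=H^0(\oh(1))$.)
\end{itemize}
At a point of $P$, let $u$ be the coordinate vector of $1\in U$, and
let $\mu$ be the multiplication map written in the given bases. Then
$\cE$ is identified with $\cE_\mu$, and the basis vectors of $N$ and
$N'$ give $q$ and $q'$. By \eqref{eq:H1}, this defines a morphism
$\phi:P\to B$, and it is $\Gamma$-invariant by the choice of weights.

In particular $B$ is nonempty. It is built from an affine space by
passing to open subsets and vector bundles, so it is smooth and
Chow-free. It remains to check the two conditions of the criterion.

\epoint{Condition (a)}
The image of a point of $P$ determines the three-dimensional subspace
$H^0(\cF)\subset H^0(\Sym^m\cE_\mu)$. Indeed, by Lemma~\ref{l:F}, this
subspace is $(\Sym^2\C^2)\cdot q$ if $d=3$, and is spanned by
$\C^2\cdot q$ and a lift of $q'$ if $d=4$. By \eqref{eq:I}, the image
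thus determines $I\subset\Sym^m\C^6$, and hence the canonical curve
$C\subset\proj^5$.

So if two points of $P$ have the same image, we may identify their
curves in such a way that the two bases of $\E$ define the same
embedding. These bases are then proportional, and after acting by
$\Gamma$ they are equal. Now $\mu$ determines the differentials
$s_iw_j$, where $(s_i)$ and $(w_j)$ are the bases of $U$ and $W$. From
these we recover the differentials $w_j=\sum_iu_is_iw_j$, and then the
rational functions $s_i=(s_iw_1)/w_1$. The $s_i$ and $u$ determine $D$,
as in \S\ref{s:easy}. Lastly, $q$ and $q'$ determine the bases of $N$
and $N'$. So the two points agree.

\epoint{Condition (b)}
We compute $\dim B$ on the left, and $e+\dim G-1$ on the right:
\begin{align*}
d=3:&& 2+48+20&=70=14+(2^2+4^2+6^2+1)-1,\\
d=4:&& 2+36+12+16&=66=16+(2^2+3^2+6^2+1+1)-1.
\end{align*}
Thus Proposition~\ref{p:crit} applies at all four steps, and
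Theorem~\ref{t:steps} is proved. \epf

\section{Proof of the Main Theorem}\label{s:end}

\bpoint{The Chow ring}
At each step of \S\ref{s:steps}, if all classes on $M\setminus Z$ are
tautological, then so are all classes on $M$, by Theorem~\ref{t:steps}
and the exact sequence of \S\ref{s:chow}(i). At the last step
$M\setminus Z$ is empty. Working backwards, we find that
$A^*(\cm_6)=R^*(\cm_6)$. Faber's computation of the latter ring
\cite[p.~123]{Fconj} gives \eqref{eq:ring}.

\bpoint{Cohomology}
The algebraic cohomology classes are the images of Chow classes, so
they are tautological. For injectivity we read an argument of Faber in
cohomology. The ring $R^*(\cm_6)$ is Gorenstein, with socle spanned by
$\ka_4$ \cite[Thms.~2 and 3]{Fconj}, so every nonzero ideal contains
$\ka_4$. It therefore suffices to show that $\ka_4\neq0$ in
$H^8(\cm_6)$.

In the proof of \cite[Thm.~2]{Fconj}, Faber shows that $\la_5\la_6$
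pulls back to zero under the gluing maps onto the boundary divisors of
$\cmbar_6$, and that
\[
\int_{\cmbar_6}\ka_4\la_5\la_6\neq0.
\]
By Deligne's theorem \cite[Cor.~8.2.8]{deligne}, which with rational
coefficients holds equally for smooth proper Deligne--Mumford stacks,
the kernel of $H^8(\cmbar_6)\to H^8(\cm_6)$ is spanned by pushforwards
along these gluing maps. If $\ka_4$ were in this kernel, the projection
formula would make the integral vanish. So $\ka_4\neq0$ in
$H^8(\cm_6)$, and Theorem~\ref{t:main} follows. \epf

\end{document}
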